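\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sp}{\mathbf S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\fh}{\mathfrak h}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\tr}{tr}

\title{An averaged second variation proof of the singularity theorems\\ for low regularity Finsler spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

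\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Hawking and Penrose singularity theorems of Er\"os, Minguzzi, Ohanyan and Ohta, which concern Finsler spacetimes of class $C^{(1,3)}$, or of class $C^{(1,2)}$ with a $C^1$ measure. The theorems are obtained at full strength, and no approximating spacetimes are used. Near a geodesic, the distributional Ricci curvature is minus a transversal Laplacian of the Lagrangian, up to a derivative along the geodesic and continuous terms. A mean value argument then gives the traced index form inequality along every timelike maximizer. The null case follows by penalization.
\end{abstract}

\tableofcontents

\section{Introduction}

The singularity theorems of Penrose \cite{Pen} and Hawking \cite{Haw} deduce geodesic incompleteness from an energy condition and an initial contraction. Their classical proofs differentiate the metric twice, which leaves open whether a rougher metric could avoid the conclusion. This was ruled out for $C^{1,1}$ metrics in \cite{KSSV,KSV} and for $C^1$ metrics by Graf \cite{Graf}. Hawking's theorem is known in still lower regularity \cite{CGHKS,KRSV}. In another direction, both theorems hold for smooth Finsler spacetimes, with or without a weight \cite{MinRay,AJ,LMO}.

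Er\"os, Minguzzi, Ohanyan and Ohta \cite{EMOO} recently joined these two lines of work. Following Graf's strategy, they smooth the Lagrangian by a homogeneous convolution, adjust the light cones as in \cite{CG}, and show that the smooth structures almost satisfy the energy conditions. They then transfer the smooth focusing theory to the limit, using stability results for global hyperbolicity, maximizers and existence times. The purpose of this article is to prove the same theorems inside the given spacetime, so that none of these steps is needed.

We begin with the setting of \cite{EMOO}.

\begin{Definition}[Finsler spacetimes of mixed regularity]
A function on an open subset of $TM$ is of class $C^{(j,l)}$ if, in bundle coordinates $(x,v)$, all its derivatives of order at most $j$ in $x$ and of total order at most $j+l$ exist and are continuous. A \emph{$C^{(j,l)}$ Finsler spacetime} is a connected $n$-manifold $M$ with a positively $2$-homogeneous function $L:TM\to\R$ and a continuous vector field $X$ such that $L(X)<0$ and such that, off the zero section, $L$ is $C^{(j,l)}$ and $g=\partial_v^2L$ has signature $(-,+,\dots,+)$.
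\end{Definition}

We treat the unweighted and weighted cases together. One of the following is assumed throughout.
\begin{itemize}
\item[(U)] $L$ is $C^{(1,3)}$. In this case we put $\Psi=0$, $N=n$ and $\kappa=1$.
\item[(W)] $L$ is $C^{(1,2)}$, and $M$ carries a measure $\sigma\diff x$ with positive $C^1$ density. In this case $\Psi=\log(\sqrt{|\det g|}/\sigma)$, and $N$, $\kappa$ are parameters.
\end{itemize}
Let $k\ge1$ be the dimension of the initial submanifold, so that $k=n-1$ for Hawking's theorems and $k=n-2$ for Penrose's. We call $(N,\kappa)$ \emph{$k$-admissible} if $N\in(-\infty,n-k]\cup[n,\infty]$ and
\[
 c:=\frac1k\Bigl(1-\kappa^2\frac{N-n}{N-n+k}\Bigr)>0 .
\]
For $N=\infty$ the inner fraction is read as $1$. For $N=n-k$ we require $\kappa=0$ and put $c=1/k$. These are the timelike and null ranges of \cite{LMO,EMOO}. With $\Sp$ the geodesic spray, the weighted expansion of a normal vector and the weighted parameter of a geodesic $\eta$ are
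\[
 \theta_\kappa=e^{2\alpha\Psi}(\theta-\Sp\Psi),\qquad
 \varphi_\eta(t)=\int_0^t e^{-2\alpha\Psi(\dot\eta)}\diff s,\qquad\text{where }\alpha=\frac{1-\kappa}{k}.
\]
A future inextendible geodesic is \emph{future $\kappa$-incomplete} if $\varphi_\eta$ is bounded above. For $\kappa=1$ this is ordinary incompleteness. In case (U) we have $c=1/k$ and $\theta_\kappa=\theta$, and the weighted Ricci curvature $\Ric_N$ is $\Ric$. The remaining notions are recalled in Section \ref{sec:geom}.

The next three statements comprise the six main theorems of \cite{EMOO}.

\begin{Theorem}[Hawking singularity theorem, version 1]\label{th:H1}
Let $(M,L)$ be globally hyperbolic, let $(N,\kappa)$ be $(n-1)$-admissible, and let $K\in\R$. Assume that $\Ric_N\ge-2KLe^{-4\alpha\Psi}$ distributionally on future timelike vectors. Let $\Sigma$ be a $C^2$ spacelike Cauchy hypersurface with $\theta_\kappa<-\beta$, where $\beta>0$ and $K+c\beta^2>0$. Then every unit speed geodesic $\eta$ that maximizes the distance from $\Sigma$ satisfies
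\begin{equation}\label{eq:T}
 \varphi_\eta\le T:=\int_\beta^\infty\frac{\diff z}{K+cz^2}.
\end{equation}
If $\kappa=1$, then $\sup_M d_\Sigma\le T$, and $(M,L)$ is future timelike geodesically incomplete.
\end{Theorem}

\begin{Theorem}[Hawking singularity theorem, version 2]\label{th:H2}
Let $(N,\kappa)$ be $(n-1)$-admissible, and assume that $\Ric_N\ge0$ distributionally on future timelike vectors. If $\Sigma$ is a compact $C^2$ spacelike hypersurface with $\theta_\kappa<0$, then some future inextendible timelike geodesic normal to $\Sigma$ is future $\kappa$-incomplete.
\end{Theorem}

\begin{Theorem}[Penrose singularity theorem]\label{th:P}
Let $(M,L)$ be globally hyperbolic, of dimension $n\ge3$, with a noncompact Cauchy hypersurface. Let $(N,\kappa)$ be $(n-2)$-admissible, and assume the distributional null $N$-energy condition. If $S$ is a compact $C^2$ spacelike submanifold of codimension $2$ whose future null normals satisfy $\theta_\kappa<0$, then some future inextendible null geodesic normal to $S$ is future $\kappa$-incomplete.
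\end{Theorem}

All three follow from one inequality, Theorem \ref{th:index}. In case (U) with $\Ric\ge0$, it says that along a maximizer $\eta:[0,b]\to M$,
\[
 \theta f(0)^2+k\int_0^b\dot f^2\diff t\ge0
\]
for $C^1$ functions $f$ that are positive on $[0,b)$ and vanish at $b$. For smooth $L$ this is the trace of the second variation formula. In our regularity the individual second variations need not exist, but we can work with their trace directly. Displace a timelike $\eta$ by $f(t)\xi$, where $\xi\in\R^{n-1}$ is transversal. The length is a $C^1$ function of $\xi$ with a maximum at $0$, and the Ricci bound controls its mean values over small balls. For null $\eta$ we apply the same computation to nearby timelike curves that minimize a penalized length. The inequality holds along every maximizer, so branching of geodesics needs no attention. From Lorentz--Finsler geometry we import only the convexity of the cones and the limit curve theorem.

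Several ingredients are borrowed. The use of index forms in place of the Raychaudhuri equation is classical \cite{ON,FK}. The global arguments are those of Hawking and Penrose, with Geroch's covering; see \cite{HE}, and \cite{MinCone} for cone structures. The cancellation in \eqref{eq:R}, which saves a vertical derivative in case (W), is also the one used in \cite{EMOO}. Estimate \eqref{eq:small} is a one-point form of Friedrichs' lemma, on which \cite{Graf,EMOO} rely.

For Lorentzian metrics, maximizers were shown to be geodesics in \cite{SS,LLS}. Our proof of this fact is a Lagrange multiplier argument that pushes curves in a timelike direction, as in \cite{GL,MS}. The auxiliary dimension in Subsection \ref{ssc:null} is a variant of the product trick of \cite{MinCone}. For smooth metrics, Penrose's theorem has been derived from timelike geodesics in \cite{BGG}. Averaging against a kernel was recently used for the distributional scalar curvature of $C^1$ Riemannian metrics in \cite{WW}.

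\subsection{Notation and conventions}

We fix a complete Riemannian metric $\tilde g$, and we take $X$ smooth and of unit $\tilde g$-length. Submanifolds are embedded, nonempty and without boundary. Causal curves are future directed and locally Lipschitz. We put $m=n-1$. The indices $i,j,l$ run from $0$ to $m$, the indices $a,a'$ run from $1$ to $m$, and repeated upper and lower indices are summed. Subscripts $x$ and $v$ on $L$ and similar functions denote partial derivatives.

\subsection{Outlook}

Theorem \ref{th:index} allows a variable lower curvature bound, so it may be useful for averaged energy conditions such as those of \cite{FK}. The proof uses the continuity of $L_x$ in \eqref{eq:small}, and we do not know whether it can be adapted to Lipschitz structures.

\section{Geodesics and curvature in low regularity}\label{sec:geom}

\subsection{Cones and causal curves}

Let $\Omega^C_x$ be the component of $\{v\in T_xM\setminus\{0\}:L(v)\le0\}$ containing $X$. Let $\Omega^C$ be the union of these cones, and let $\Omega^T=\Omega^C\cap\{L<0\}$. Put $F=\sqrt{-2L}$ and $p=L_v=g(v,\cdot)$. At $v\in\Omega^T$ the form
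\[
 \fh:=g+F^{-2}\,p\otimes p=-F\,\partial_v^2F
\]
is positive semidefinite with kernel $\R v$. Consequently $\Omega^C_x$ is a sharp convex cone on which $F$ is concave. See \cite[Sec.\ 2]{MinLight}, where the passage from local to global convexity uses only two vertical derivatives. The tangent plane inequality for $F$ reads
\begin{equation}\label{eq:CS}
 L_v(v)w\le-F(v)F(w)\quad\text{for }v,w\in\Omega^C_x,\qquad\text{with equality only if }w\in\R_{>0}v.
\end{equation}
(For null $v$, equality with $w\notin\R v$ would give $g(w,w)>0$ at $v$, so $L(v+sw)>0$ for small $s>0$.) Hence the Legendre map $v\mapsto p$, a local $C^1$ diffeomorphism, is injective on $\Omega^C$.

The length of a causal curve is $\int F(\dot\gamma)\diff t$. The distance $d(x,y)$ is the supremum of the lengths of causal curves from $x$ to $y$, or $0$ if there are none. For $A\subseteq M$ we put
\[
 d_A=\sup_{x\in A}d(x,\cdot),\qquad I^+(A)=\{d_A>0\},\qquad I^-(A)=\Bigl\{\sup_{y\in A}d(\cdot,y)>0\Bigr\},
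\]
and $J^+(A)$ is the set reached from $A$ by causal curves, constant ones included. A causal curve from $A$ to $y$ of length $d_A(y)$ is a \emph{maximizer from $A$}. Its initial segments are again maximizers.

A submanifold $A$ is \emph{spacelike} if $TA\cap\Omega^C=\varnothing$, and $v$ is \emph{normal} to $A$ if $L_v(v)$ vanishes on $TA$. A \emph{Cauchy hypersurface} is a set that each inextendible causal curve meets exactly once. \emph{Global hyperbolicity} means that causal diamonds are compact and that no compact set contains an inextendible causal curve.

The following holds for every closed distribution of sharp convex cones with a continuous, concave, positively homogeneous $F\ge0$.

\begin{Theorem}[Limit curves {\cite[Thms.\ 2.14 and 2.54]{MinCone}}]\label{th:limit}
Let $\gamma_j$ be causal curves, parametrized by $\tilde g$-arclength on closed intervals containing $0$, such that $\gamma_j(0)$ converges. Then a subsequence converges locally uniformly to a causal curve. The limit is inextendible at each end at which the limiting interval is infinite. On bounded intervals, length is upper semicontinuous under this convergence.
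\end{Theorem}

\subsection{Distributional curvature and energy conditions}

Write $B_{il}=\partial_{x^i}\partial_{v^l}L$. The spray $\Sp$ and the nonlinear connection $\cN$ are defined by
\begin{equation}\label{eq:G}
 g_{li}G^i=v^jB_{jl}-L_{x^l},\qquad \Sp=v^i\partial_{x^i}-G^i\partial_{v^i},\qquad \cN^i_j=\tfrac12\partial_{v^j}G^i .
\end{equation}
Here $g$ is $C^1$, while $B$ and $G$ are $C^{(0,1)}$. \emph{Geodesics} are the $C^2$ solutions of $\ddot\eta+G(\dot\eta)=0$, that is, of $\dot p=L_x$. A field $Y$ along a geodesic is \emph{parallel} if $\dot Y+\cN(\dot\eta)Y=0$. By homogeneity $\dot\eta$ is parallel. Differentiating the first equation of \eqref{eq:G} in $v$ and symmetrizing gives
\begin{equation}\label{eq:Sg}
 \Sp g=g\cN+\cN^{\mathsf T}g ,
\end{equation}
so parallel fields have constant inner products.

Let $A$ be a $C^2$ spacelike submanifold of dimension $k$. Let $V$ be a local $C^1$ field of future normals, with $F(V)=1$ if $k=n-1$ and $F(V)=0$ if $k=n-2$. Its \emph{expansion} is
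\[
 \theta=\sum_{a\le k}g(\partial_{e_a}V+\cN e_a,e_a),
\]
where $g$ and $\cN$ are evaluated at $V$ and $e_1,\dots,e_k$ is an orthonormal basis of $TA$. In the null case, multiplying $V$ by a positive function multiplies $\theta$ and $\theta_\kappa$ by that function.

The curvatures are the first order distributions
\[
 \Ric=\partial_{x^i}G^i-\tr(\cN^2)-\Sp(\tr\cN),\qquad R=\Ric+\Sp\omega,\qquad \Ric_N=R-\frac{\omega^2}{N-n},
\]
where $\omega=\Sp\Psi$ is continuous. The fraction is read as $0$ for $N\in\{n,\infty\}$, and $N=n$ is allowed only if $\omega\equiv0$. Thus
\begin{equation}\label{eq:R}
 R=\partial_{x^i}G^i-\tr(\cN^2)-\Sp\zeta,\qquad\text{where }\zeta=\tr\cN-\omega\in C^{(0,1)} .
\end{equation}
The regularity of $\zeta$ is clear in case (U). In case (W), the trace of \eqref{eq:Sg} gives $\Sp\log\sqrt{|\det g|}=\tr\cN$, so $\zeta=v^i\partial_{x^i}\log\sigma$. From now on the two cases need not be distinguished.

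The \emph{distributional null $N$-energy condition} of \cite{EMOO} is the following. For every compact set $\mathcal K$ of nonzero vectors and every $\delta>0$ there is $\delta'>0$ such that $\langle\Ric_N,\phi\rangle\ge-\delta$ for all test densities $\phi\ge0$ of mass one supported in $\mathcal K\cap\Omega^C\cap\{|L|\le\delta'\}$.

\begin{Remark}[$C^2$ charts]\label{rm:C2}
All these objects may be computed in $C^2$ charts. Indeed, a $C^2$ change of coordinates is locally a $C^2$ limit of smooth ones. The coordinate expressions of $L$ then converge in the regularity class of $L$, and those of $\sigma$ converge in $C^1$. So $G$ and $\zeta$ converge in $C^{(0,1)}$, and the expression \eqref{eq:R} converges as a distribution. Therefore the transformation laws persist, as does any bound $R\ge q$ with $q$ continuous. Since $R$ has order one, such a bound may be tested with $C^1$ functions.
\end{Remark}

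\subsection{First variation and maximizers}

We state the first order condition for a general Lagrangian, because it will be used twice.

\begin{Lemma}[Multiplier rule]\label{lem:first}
Let $\Lambda$ be a positively $2$-homogeneous $C^1$ function on an open conic subset of a tangent bundle. Let $\gamma$ be a Lipschitz curve on $[0,b]$ that starts on a $C^1$ submanifold $A$. Suppose that its velocities lie in a compact subset of the domain on which $\Lambda_vX<0$, for some smooth vector field $X$. Suppose also that no curve $\tilde\gamma$ from $A$ to $\gamma(b)$ that is sufficiently $W^{1,\infty}$-close to $\gamma$ satisfies $\Lambda(\dot{\tilde\gamma})<\Lambda(\dot\gamma)$ a.e. Then, after a bi-Lipschitz change of parameter, $\Lambda_v(\dot\gamma)$ is Lipschitz, has derivative $\Lambda_x(\dot\gamma)$, and vanishes on $T_{\gamma(0)}A$.
\end{Lemma}

\begin{proof}
Call a Lipschitz field $J$ along $\gamma$ admissible if $J(0)\in TA$ and $J(b)=0$. It generates curves $\gamma_\eps$ from $A$ to $\gamma(b)$ with
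\[
 \Lambda(\dot\gamma_\eps)=\Lambda(\dot\gamma)+\eps\,\delta_J\Lambda+o(\eps)\quad\text{in }L^\infty,\qquad \delta_J\Lambda:=\Lambda_xJ+\Lambda_v\dot J.
\]
(Embed the manifold in Euclidean space, add $\eps J$, correct the initial point by $o(\eps)$, and retract.) For a Lipschitz function $s$ we have $\delta_{sX}\Lambda=(\Lambda_vX)\dot s+(\delta_X\Lambda)s$. Put $u=\exp\int_0^t\delta_X\Lambda/(\Lambda_vX)$ and $\nu=-u/(\Lambda_vX)$. Then $\nu$ lies between two positive constants, and $\nu\,\delta_{sX}\Lambda=-\frac{\diff}{\diff t}(us)$. Hence
\begin{equation}\label{eq:solve}
 \text{each $\phi\in L^\infty$ with $\textstyle\int\nu\phi=0$ equals $\delta_{sX}\Lambda$ for some $s$ with $s(0)=s(b)=0$.}
\end{equation}

Suppose that $\int\nu\,\delta_J\Lambda\ne0$ for an admissible $J$. Rescale $J$ so that $\phi=-1-\delta_J\Lambda$ satisfies $\int\nu\phi=0$. Then \eqref{eq:solve} gives $\delta_{J+sX}\Lambda=-1$, contrary to the hypothesis. So $\int\nu\,\delta_J\Lambda\diff t=0$ for all admissible $J$. By homogeneity, in the parameter given by $\diff\tau=\diff t/\nu$ this is the weak Euler--Lagrange equation with its natural boundary condition. The lemma of du Bois-Reymond finishes the proof.
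\end{proof}

\begin{Corollary}[Maximizers are geodesics]\label{cor:max}
A nonconstant maximizer from a $C^1$ submanifold $A$ is, up to parametrization, a geodesic normal to $A$. It is timelike if $A$ is a spacelike hypersurface. Moreover, $d$ is lower semicontinuous. In particular, for any set $A$ the function $d_A$ is lower semicontinuous and $I^\pm(A)$ are open.
\end{Corollary}

\begin{proof}
Start from the $\tilde g$-arclength parametrization. By \eqref{eq:CS}, Lemma \ref{lem:first} applies with $\Lambda=L$. Since $p$ is Lipschitz and the Legendre map is injective, the velocity is continuous. Then $\dot p=L_x$ is continuous, so the velocity is $C^1$. If a null vector were normal to a spacelike hypersurface, its $p$ would vanish on $TA$ and on the vector itself, which forces $p=0$. This is impossible.

Now let $\gamma$ be a causal curve of positive length, and choose a set of positive measure on which $L(\dot\gamma)$ is bounded away from $0$. Apply \eqref{eq:solve} to a function $\phi$ that is constant on this set and equals $-1$ elsewhere. This gives curves with the same endpoints, with $\operatorname{ess\,sup}L<0$, and with lengths tending to that of $\gamma$. The endpoints of such a curve can be moved slightly in any direction, with small change in length. Hence $d$ is lower semicontinuous.
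\end{proof}

\subsection{Fermi charts}

Let $A$ be a $C^2$ spacelike submanifold of dimension $k$, and let $\eta:[0,b]\to M$ be a future geodesic normal to $A$ at $\eta(0)$. We speak of the \emph{timelike case} if $k=n-1$ and $F(\dot\eta)=1$, and of the \emph{null case} if $k=n-2$ and $F(\dot\eta)=0$. We write $x=(t,z)\in\R\times\R^m$, with standard basis $e_0,\dots,e_m$. ``On the axis'' means at $(x,v)=(te_0,e_0)$ with $t\in[0,b]$.

\begin{Lemma}[Fermi charts]\label{lem:fermi}
There is a $C^2$ local diffeomorphism $\Phi$ from a neighborhood of $[0,b]\times\{0\}$ to $M$, with $\Phi(t,0)=\eta(t)$, such that the following hold for the pulled back structure.
\begin{itemize}
\item[(i)] Near $0$, the submanifold $A$ is the span of $e_1,\dots,e_k$.
\item[(ii)] On the axis, $G$, $\cN$ and $L_x$ vanish and $g$ is constant. There the vectors $e_1,\dots,e_k$ are orthonormal and orthogonal to the other $e_i$.
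\item[(iii)] In the null case, $g(e_0,e_m)=1$ on the axis, and $\diff t>0$ on $\Omega^C$.
\item[(iv)] The expansion at $\dot\eta(0)$ is $\theta=-\tr_kB(0,e_0)$, where $\tr_kB:=\sum_{a\le k}B_{aa}$.
\end{itemize}
\end{Lemma}

\begin{proof}
Extend $\eta$ slightly beyond $[0,b]$. Let $Y_0=\dot\eta$, and let $Y_1,\dots,Y_k$ be parallel fields that start with an orthonormal basis of $T_{\eta(0)}A$. In the null case add a parallel field $Y_m$, orthogonal to $Y_1,\dots,Y_k$, with $g(Y_0,Y_m)=1$. Replacing $Y_m$ by $Y_m+CY_0$ subtracts $CL_v(\dot\eta)$ from the covector dual to $Y_0$. By \eqref{eq:CS} and compactness, for large $C$ this covector is positive on $\Omega^C$ along $\eta$.

Embed $M$ in Euclidean space, let $\pi$ be a smooth retraction of a neighborhood onto $M$, and put
\[
 \Phi(t,z)=\pi\Bigl(\eta(t)+\sum_a\int_0^{z^a}Y_a(t+s)\diff s\Bigr).
\]
The argument of $\pi$ has partial derivatives $Y_a(t+z^a)$ and $\dot\eta(t)+\sum_a(Y_a(t+z^a)-Y_a(t))$, which are $C^1$. So $\Phi$ is $C^2$, and it maps $e_i$ to $Y_i$ along $z=0$. After shrinking the domain, this gives (iii). It also gives (ii): the $e_i$ are parallel, so $\cN=0$, $G=\cN e_0=0$ and $g$ is constant, whence $L_x=\dot p=0$.

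Near $0$, the submanifold $A$ is now $\{z'+u(z')\}$, where $z'=(z^1,\dots,z^k)$ and $u$ is a $C^2$ map with $u(0)=0$ and $\diff u(0)=0$. Precomposing $\Phi$ with $x\mapsto x+u(z')$ achieves (i) and preserves the rest. Finally, the normal field satisfies $L_{v^a}(x,V(x))=0$ on $A$ for $a\le k$. Differentiating along $e_a$ gives $B_{aa}+g(\partial_{e_a}V,e_a)=0$, and (iv) follows.
\end{proof}

\section{The averaged second variation}

In this section we prove the following theorem. A \emph{profile} is a function $f\in C^1([0,b])$ with $f>0$ on $[0,b)$ and $f(b)=0$.

\begin{Theorem}[Traced index inequality]\label{th:index}
In the timelike or the null case, suppose that $\eta$ is a maximizer from $A$. Let $q$ be a continuous function on nonzero vectors. Suppose that for each $\delta>0$ there is an open neighborhood $\mathcal U$ of $\dot\eta([0,b])$ with $R\ge q-\delta$ on $\mathcal U\cap\Omega^T$. Then every profile $f$ satisfies
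\[
 \mathcal I_q(f):=\bigl(\theta-\omega(0)\bigr)f(0)^2+\int_0^b\bigl(k\dot f^2-2\omega f\dot f-qf^2\bigr)\diff t\ge0,
\]
where $\omega$ and $q$ are evaluated along $\dot\eta$.
\end{Theorem}

We work in a Fermi chart throughout, as Remark \ref{rm:C2} permits.

\subsection{Ricci curvature as a transversal Laplacian}

For $v^0>0$, let $\Pi$ be the projection onto $\ker\diff t=\R^m$ along $v$, and put $h=\Pi g^{-1}\Pi^{\mathsf T}$. Then $h^{0j}=0$, and
\begin{equation}\label{eq:split}
 g^{il}=h^{il}+v^iW^l+W^iv^l
\end{equation}
for a $C^1$ vector valued function $W(x,v)$. If $v$ is timelike, then $(h^{aa'})$ is the inverse of $\fh|_{\R^m}$. Indeed, a covector $\vartheta$ with $\vartheta(v)=0$ satisfies $\fh(h\vartheta,\cdot)=\fh(g^{-1}\vartheta,\cdot)=\vartheta$.

\begin{Lemma}[Structure of the curvature]\label{lem:R}
There are a $C^{(0,1)}$ function $H$ and a continuous function $r$ on $\{v^0>0\}$ such that
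\begin{equation}\label{eq:Lap}
 R=-h^{aa'}\partial_{z^a}\partial_{z^{a'}}L+v^j\partial_{x^j}H+r .
\end{equation}
On the axis, $r=0$ and $H=\tr_kB+\omega$.
\end{Lemma}

\begin{proof}
From \eqref{eq:G} and $\partial_{x^i}B_{jl}=\partial_{x^j}B_{il}$ we get
\[
 \partial_{x^i}G^i=-g^{il}\partial_{x^i}\partial_{x^l}L+g^{il}v^j\partial_{x^j}B_{il}+(\partial_{x^i}g^{il})g_{lj}G^j .
\]
Insert this and \eqref{eq:split} into \eqref{eq:R}. The product rule gives \eqref{eq:Lap} with
\begin{align*}
 H&=g^{il}B_{il}-\zeta-2W^lL_{x^l},\\
 r&=\bigl((\partial_{x^i}g^{il})g_{lj}+\zeta_{v^j}\bigr)G^j-\tr(\cN^2)-B_{il}\,v^j\partial_{x^j}g^{il}+2L_{x^l}\,v^j\partial_{x^j}W^l .
\end{align*}
On the axis, each term of $r$ vanishes by Lemma \ref{lem:fermi}(ii). There we also have $\zeta=-\omega$, $B_{0l}=\partial_tp_l=0$ and, by homogeneity, $B_{i0}=2L_{x^i}=0$. Since $g^{mm}=0$ on the axis in the null case, we obtain $g^{il}B_{il}=\tr_kB$ in both cases.
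\end{proof}

\subsection{The mean value argument and the timelike case}

For causal graphs $\gamma(t)=(t,z(t))$ over $[0,b]$, consider
\begin{equation}\label{eq:A}
 \cA(z)=\ell\bigl(z(0)\bigr)+\int_0^b\bigl(P(z)-\lambda(t)F(\dot\gamma)\bigr)\diff t ,
\end{equation}
where $\ell$ is linear, $P$ is smooth, and $\lambda>0$ is $C^1$. The timelike case needs only $\ell=P=0$ and $\lambda=1$.

\begin{Proposition}[Averaged second variation]\label{prop:avg}
Let $\gamma$ be a timelike $C^2$ graph that minimizes $\cA$ among $C^1$-close graphs with the same final point. Suppose that $R\ge q$ near $\dot\gamma([0,b])$, with $q$ continuous. Let $E_1,\dots,E_m$ be an $\fh$-orthonormal $C^1$ frame of $\R^m$ along $\gamma$, and let $f$ be a profile. Put $J_a=fE_a$ and $\mu=\lambda/F$. Then $Q_1+Q_2+Q_3\ge0$, where
\begin{align*}
 Q_1&=-(\mu f^2H)(0)+\int_0^b\Bigl(\mu f^2(r-q-H_v\ddot\gamma)-H\,\tfrac{\diff}{\diff t}(\mu f^2)\Bigr)\diff t,\\
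 Q_2&=\sum_a\int_0^b\Bigl(2\mu B(J_a,\dot J_a)+\mu g(\dot J_a,\dot J_a)+P''(J_a,J_a)\Bigr)\diff t,\\
 Q_3&=\sum_a\int_0^b\mu F^{-2}(\delta_{J_a}L)^2\diff t,
\end{align*}
and all coefficients are evaluated along $(\gamma,\dot\gamma)$.
\end{Proposition}

\begin{proof}
Regard $E$ and $J=fE$ as $m\times m$ matrices. For small $\xi\in\R^m$ define the $C^1$ function
\[
 I(\xi)=\int_0^b\mu\,L(\gamma+J\xi,\dot\gamma)\diff t ,
\]
in which the position is displaced and the velocity is not.

\emph{Step 1: Taylor expansion.} Let $L_\xi$ and $F_\xi$ be the values of $L$ and $F$ along the graph $z+J\xi$. Uniformly in $t$ we have
\begin{align*}
 -\lambda F_\xi&=\mu L_\xi+\tfrac12\mu(F_\xi-F)^2-\tfrac12\mu F^2,\qquad F_\xi-F=-F^{-1}\delta_{J\xi}L+o(|\xi|),\\
 L_\xi&=L(\gamma+J\xi,\dot\gamma)+p(\dot J\xi)+B(J\xi,\dot J\xi)+\tfrac12g(\dot J\xi,\dot J\xi)+o(|\xi|^2),
\end{align*}
the last because $L_v$ is $C^1$. Minimality therefore gives
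\begin{equation}\label{eq:taylor}
 0\le I(\xi)-I(0)+(\text{linear in }\xi)+\tfrac12\mathcal Q(\xi)+o(|\xi|^2),
\end{equation}
where $\mathcal Q$ is a quadratic form of trace $Q_2+Q_3$.

\emph{Step 2: the Laplacian of $I$.} Introduce coordinates $(t,y,w)$ by $x=\gamma(t)+y$ and $v=\dot\gamma(t)+w$, with $y\in\R^m$ and $0<t<b$. This substitution and the next are $C^1$ with $C^1$ Jacobian, so they preserve $C^1$ test densities. Since $H$ is $C^1$ in $v$, formula \eqref{eq:Lap} contains distributional derivatives in $t$ and $y$ only. As a distribution in $(t,y)$, it depends continuously on $w$. Testing $R\ge q$ with an approximate identity in $w$, we may therefore set $w=0$, where $v^j\partial_{x^j}=\partial_t-\ddot\gamma\cdot\partial_w$. With a bar denoting evaluation at $(\gamma(t)+y,\dot\gamma(t))$, this yields
\[
 \bar h^{aa'}\partial_{y^a}\partial_{y^{a'}}\bar L\le\partial_t\bar H+\bar r-\bar q-\bar H_v\ddot\gamma .
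\]
Multiply by $f^2$ and substitute $y=J(t)\xi$. In the variables $(t,\xi)$ we obtain
\begin{equation}\label{eq:ineq}
\begin{split}
 \Delta_\xi\bar L\le{}& f^2\bigl(\partial_t\bar H+\bar r-\bar q-\bar H_v\ddot\gamma\bigr)\\
 &+\bigl(\mathrm{id}-E^{-1}\bar hE^{-\mathsf T}\bigr)^{aa'}\partial_{\xi^a}\partial_{\xi^{a'}}\bar L-\bigl(f\dot f\xi+f^2E^{-1}\dot E\xi\bigr)^a\partial_{\xi^a}\bar H .
\end{split}
\end{equation}
The second line is a sum of terms $U\,\partial_{\xi^a}u$, where $U$, $\partial_\xi U$ and $u$ are continuous up to $t=0$ and $t=b$. Moreover $U(t,0)=0$, because $h=EE^{\mathsf T}$ along $\gamma$.

Let $\chi$ be the multiple of $(1-|\xi|^2)_+^2$ with integral $1$, and let $\chi_\eps=\eps^{-m}\chi(\cdot/\eps)$. Since $U=O(|\xi|)$, the function $\partial_{\xi^a}(U\chi_\eps)$ is bounded in $L^1(\diff\xi)$. Hence, uniformly in $t$,
\begin{equation}\label{eq:small}
 \langle U\,\partial_{\xi^a}u,\chi_\eps\rangle=-\int\bigl(u(t,\xi)-u(t,0)\bigr)\,\partial_{\xi^a}(U\chi_\eps)\diff\xi\to0\qquad(\eps\to0).
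\end{equation}
Now test \eqref{eq:ineq} with $\mu(t)\chi_\eps(\xi)$ times a cutoff in $t$, and let the cutoff increase to the indicator function of $(0,b)$. The term $\mu f^2\partial_t\bar H$ leaves a boundary term at $0$, and none at $b$ since $f(b)=0$. By \eqref{eq:small},
\begin{equation}\label{eq:limsup}
 \limsup_{\eps\to0}\,\langle\Delta I,\chi_\eps\rangle\le Q_1 .
\end{equation}

\emph{Step 3: mean values.} We have $\nabla\chi=-\rho\,\xi$ with a radial function $\rho\ge0$. Integration by parts gives $\int\rho\,\xi^a\xi^{a'}\diff\xi=\delta^{aa'}$, and
\[
 \frac{\diff}{\diff\eps}\int\rho(\xi)I(\eps\xi)\diff\xi=-\int\nabla\chi(\xi)\cdot\nabla I(\eps\xi)\diff\xi=\eps\,\langle\Delta I,\chi_\eps\rangle .
\]
Evaluate \eqref{eq:taylor} at $\eps\xi$ and integrate against $\rho$. The linear term drops out, and \eqref{eq:limsup} gives $0\le\frac12\eps^2(Q_1+Q_2+Q_3)+o(\eps^2)$.
\end{proof}

Let us evaluate $Q_1+Q_2$ on the axis, with $\mu=1$, $P''=0$, $J_a=fe_a$ for $a\le k$, and $J_a=0$ for $a>k$. By Lemmas \ref{lem:fermi} and \ref{lem:R},
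\begin{equation}\label{eq:axis}
\begin{split}
 Q_1+Q_2={}&\bigl(\theta-\omega(0)\bigr)f(0)^2-\int_0^b\bigl(qf^2+2f\dot f(\tr_kB+\omega)\bigr)\diff t\\
 &+\int_0^b\bigl(2f\dot f\tr_kB+k\dot f^2\bigr)\diff t=\mathcal I_q(f).
\end{split}
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:index} in the timelike case]
Take $\ell=P=0$ and $\lambda=1$. Graphs near $z=0$ start on $A$, so $z=0$ minimizes $\cA$. Apply Proposition \ref{prop:avg} with $E_a=e_a$ and with $q-\delta$ in place of $q$. On the axis $L_x=0$ and $p(e_a)=0$, so $Q_3=0$. Thus $\mathcal I_{q-\delta}(f)\ge0$ by \eqref{eq:axis}, and we let $\delta\to0$.
\end{proof}

\subsection{The null case}\label{ssc:null}

We replace $\eta$ by minimizers of \eqref{eq:A} with small $\lambda$. They are timelike, so they have one transversal direction too many. Its contribution disappears when $\lambda f$ is nearly constant.

\begin{proof}[Proof of Theorem \ref{th:index} in the null case]
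Let $\mathcal C$ be the set of causal graphs with $|z|\le\varrho$ and $z(b)=0$, where $\varrho>0$ is small. By Lemma \ref{lem:fermi}(iii) they are uniformly Lipschitz.

\emph{Step 1: $z^m(0)\ge0$ on $\mathcal C$.} Since $p(e_m)=1$ on the axis, there is $c_1>0$ such that $e_0-c_1e_m$ is future timelike near the origin. If $z^m(0)<0$, then $z^m(t_1)=-c_1t_1$ for some $t_1\in(0,\varrho/c_1]$. For small $\varrho$, the point $\gamma(t_1)$ is then reached from $A$ by a timelike segment in the direction $e_0-c_1e_m$. This contradicts $d_A(\eta(b))=0$.

\emph{Step 2: penalization.} Fix $\delta>0$. For $\eps>0$ take
\[
 \ell(z)=z^m,\qquad P(z)=|z|^4,\qquad \lambda=\frac{\eps}{f+\delta}.
\]
By Theorem \ref{th:limit}, applied to $\lambda F$, the functional $\cA$ has a minimizer $\gamma=(t,z)$ in $\mathcal C$. We suppress its dependence on $\eps$. From $\cA(z)\le\cA(0)=0$ and Step 1 we get
\begin{equation}\label{eq:pen}
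 \int_0^b|z|^4\diff t\le\int_0^b\lambda F(\dot\gamma)\diff t .
\end{equation}
Hence $z\to0$ uniformly as $\eps\to0$, and the constraint $|z|\le\varrho$ is inactive for small $\eps$.

\emph{Step 3: the minimizer is timelike and $C^2$.} Add a coordinate $s$ with velocity $v^s$, and put
\[
 \Lambda=L(v)+\frac{(v^s+Pv^0)^2}{2\lambda^2},\qquad \hat A=\{t=0,\ s=-z^m\}.
\]
Lift $\gamma$ by $s(t)=-z^m(0)+\int_0^t(\lambda F-P)$. Then $\Lambda=0$ along the lift, and $s(b)=-\cA(z)$. A nearby curve from $\hat A$ with the same endpoint and with $\Lambda<0$ would satisfy $L<0$ and $v^s+Pv^0<\lambda F$. It would thus project to an element of $\mathcal C$ with smaller $\cA$. So Lemma \ref{lem:first} applies, with the field $(X,-PX^0)$ for any smooth future timelike field $X$ in the chart.

Let $\tau$ be the resulting parameter, and let $v=\diff\gamma/\diff\tau$. The momentum $\Lambda_{v^s}=F(v)/\lambda$ is a constant $c_0\ge0$. The remaining equations are
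\begin{equation}\label{eq:EL}
\begin{gathered}
 \frac{\diff}{\diff\tau}L_v(v)=L_x(v)+c_0\bigl(v^0\diff P-\diff P(v)\diff t\bigr)-c_0^2\lambda\dot\lambda\diff t,\\
 L_v(v(0))|_{\R^m}=c_0\diff z^m .
\end{gathered}
\end{equation}
As in Corollary \ref{cor:max}, $v$ is $C^1$. Also $c_0\ne0$, since no null vector is normal to the spacelike hypersurface $\{t=0\}$. Rescale $\tau$ so that $c_0=1$. Then $\gamma$ is a timelike $C^2$ graph, and $v=\mu\dot\gamma$ with $\mu=\lambda/F(\dot\gamma)$.

\emph{Step 4: convergence.} Dividing \eqref{eq:EL} by $v^0=\mu$ gives
\[
 \frac{\diff v}{\diff t}=-\frac{G(v)}{v^0}+O(|z|^3+\eps),\qquad\text{where }\frac{|G(v)|}{v^0}\le C|v| .
\]
The function $\bigl|L_v|_{\R^m}\bigr|+F$ is positive and $1$-homogeneous on $\Omega^C$, and it equals $1+\lambda(0)$ at $v(0)$. By Gronwall's lemma, $|v|$ stays between two positive constants for small $\eps$, and $v$ is uniformly Lipschitz. Since $z\to0$, every subsequential limit of $v$ has the form $\mu_*(t)e_0$. As $G$ vanishes on the axis, $\mu_*$ is constant, and the initial condition gives $\mu_*=1$. The equation now shows that $v\to e_0$ in $C^1$. Therefore
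\begin{equation}\label{eq:conv}
 z\to0\text{ in }C^2,\qquad \mu\to1\text{ and }F(\dot\gamma)\to0\text{ in }C^1,\qquad \int_0^b|\diff P|^2\diff t=o(\eps^2).
\end{equation}
The last claim holds because $|\diff P|^2=16|z|^6$ and the right side of \eqref{eq:pen} is $\int\lambda^2/\mu=O(\eps^2)$.

\emph{Step 5: the limit of the second variation.} Evaluate $g$, $p$ and $F$ along $\dot\gamma$. Let $E_1,\dots,E_k\in\R^m\cap\ker p$ be obtained by $g$-orthonormalizing the vectors $e_a-p(e_a)e_m/p(e_m)$, $a\le k$. Let $Y\in\R^m$ be $g$-orthogonal to them, with $p(Y)=1$. These vectors are $C^1$ functions of $(\gamma,\dot\gamma)$ that equal $e_1,\dots,e_k,e_m$ on the axis, so they converge to these constants in $C^1$. We complete an $\fh$-orthonormal frame by
\[
 E_m=\chi_0FY,\qquad \chi_0=\bigl(1+F^2g(Y,Y)\bigr)^{-1/2}.
\]
Then $\chi_0\to1$ and $E_m\to0$ in $C^1$.

For small $\eps$ we have $\dot\gamma([0,b])\subseteq\mathcal U\cap\Omega^T$, so Proposition \ref{prop:avg} applies with $q-\delta$. By \eqref{eq:conv} and \eqref{eq:axis}, $Q_1+Q_2\to\mathcal I_{q-\delta}(f)$. To compute $Q_3$, note that \eqref{eq:EL} gives
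\[
 \mu\,\delta_{J_a}L=\tfrac{\diff}{\diff t}\bigl(\mu\,p(J_a)\bigr)-\diff P(J_a).
\]
Here $\mu\,p(J_a)=0$ for $a\le k$, and $\mu\,p(J_m)=\chi_0\lambda f$. Using \eqref{eq:conv} again,
\[
 Q_3=\sum_a\int_0^b\frac{\mu}{\lambda^2}(\mu\,\delta_{J_a}L)^2\diff t\ \to\ \int_0^b\Bigl((f+\delta)\frac{\diff}{\diff t}\frac{f}{f+\delta}\Bigr)^2\diff t=\int_0^b\Bigl(\frac{\delta\dot f}{f+\delta}\Bigr)^2\diff t .
\]
The last integral tends to $0$ with $\delta$, by dominated convergence. Hence $\mathcal I_q(f)\ge0$.
\end{proof}

\section{Singularity theorems}

\subsection{Focusing}

\begin{Proposition}[Timelike and null focusing]\label{prop:focus}
Let $\eta:[0,b]\to M$ be a maximizer from $A$, and let $(N,\kappa)$ be $k$-admissible. In the timelike case assume that $\Ric_N\ge-2KLe^{-4\alpha\Psi}$ on $\Omega^T$. In the null case assume the distributional null $N$-energy condition, and put $K=0$. If $\theta_\kappa<-\beta$ at $\dot\eta(0)$, where $\beta>0$ and $K+c\beta^2>0$, then $\varphi_\eta(b)<T$, with $T$ as in \eqref{eq:T}.
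\end{Proposition}

\begin{proof}
Otherwise we may shorten $\eta$ so that $\varphi_\eta(b)=T$. Let $u$ solve
\[
 u''+cKu=0,\qquad u(0)=1,\qquad u'(0)=-c\beta .
\]
The function $z=-u'/(cu)$ solves $z'=K+cz^2$ with $z(0)=\beta$, so the first positive zero of $u$ is $T$. Apply Theorem \ref{th:index} with
\[
 q=-2KLe^{-4\alpha\Psi}+\frac{\omega^2}{N-n},\qquad f=e^{\alpha\Psi(\dot\eta)}\phi,\qquad \phi=u\circ\varphi_\eta .
\]
Since $\frac{\diff}{\diff t}\Psi(\dot\eta)=\omega$ and $k\alpha=1-\kappa$,
\[
 k\dot f^2-2\omega f\dot f-\frac{\omega^2f^2}{N-n}
 =e^{2\alpha\Psi}\bigl(k\dot\phi^2-2\kappa\omega\phi\dot\phi-D\omega^2\phi^2\bigr)
 \le c^{-1}e^{2\alpha\Psi}\dot\phi^2 ,
\]
where $D=\frac{1-\kappa^2}{k}+\frac1{N-n}$. Indeed, for $N=n$ the terms with $\omega$ are absent, and for $N=n-k$ we have $\kappa=D=0$. In the other cases admissibility gives $D>0$ and $k+\kappa^2/D=1/c$. Changing variables to $\varphi_\eta$, we conclude that
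\[
 0\le\mathcal I_q(f)\le\theta_\kappa+\int_0^T\bigl(c^{-1}u'^2-Ku^2\bigr)\diff s=\theta_\kappa+\beta<0,
\]
a contradiction.
\end{proof}

It remains to find maximizers, which is a matter of causality alone.

\subsection{The Hawking singularity theorems}

Let $\Sigma\subseteq M$ be closed. A \emph{future side} of $\Sigma$ is a closed set $M^+\supseteq J^+(\Sigma)$ such that no nonconstant causal curve in $M^+$ ends on $\Sigma$. Given one, let $Z$ be the set of future endpoints of past inextendible causal curves in $M^+$. Let $C$ be the set of endpoints of maximizers from $\Sigma$.

\begin{Lemma}[Existence of maximizers]\label{lem:CZ}
The set $Z$ is closed, $\Sigma\subseteq C\setminus Z$, and $J^+(\Sigma)\subseteq C\cup Z$.
\end{Lemma}

\begin{proof}
The first claim follows from Theorem \ref{th:limit}, and the second from the definition of $M^+$. For $y\in J^+(\Sigma)$, take causal curves from $\Sigma$ to $y$ whose lengths tend to $d_\Sigma(y)$. If their $\tilde g$-lengths are bounded, a limit curve is a maximizer. Otherwise a limit curve shows that $y\in Z$.
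\end{proof}

If $\Sigma$ is a Cauchy hypersurface, no nonconstant causal curve runs from $\Sigma$ to $\Sigma$. Following the flow lines of $X$, we then get the disjoint decomposition
\begin{equation}\label{eq:Cauchy}
 M=I^-(\Sigma)\sqcup\Sigma\sqcup I^+(\Sigma).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:H1}]
The bound \eqref{eq:T} follows from Corollary \ref{cor:max} and Proposition \ref{prop:focus}. By \eqref{eq:Cauchy}, $\Sigma$ is closed and $M^+=M\setminus I^-(\Sigma)=J^+(\Sigma)$ is a future side. A past inextendible causal curve in $M^+$, continued to the future, would stay in $M^+$ and never meet $\Sigma$. So $Z=\varnothing$, and every point of $J^+(\Sigma)$ is reached by a maximizer. For $\kappa=1$ we have $\varphi_\eta(t)=t$, and hence $d_\Sigma\le T$. No unit speed geodesic starting on $\Sigma$ then exists beyond time $T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:H2}]
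All causal curves cross $\Sigma$ transversally, in the direction of $X$. Cut $M$ along $\Sigma$ and take copies $M_j$, $j\in\mathbb Z$, of the result. Glue them so that each such crossing leads from $M_{j-1}$ to $M_j$. This gives a covering of $M$, possibly disconnected. The hypotheses lift and the conclusion projects, so we work in the covering. Identify $\Sigma$ with the seam between $M_{-1}$ and $M_0$. Then $M^+=\bigcup_{j\ge0}M_j$ is a future side.

Length is upper semicontinuous and $d_\Sigma$ is lower semicontinuous, so limits of maximizers from $\Sigma$ are maximizers, and their lengths converge. Suppose first that the $\tilde g$-lengths of maximizers are unbounded. Since $\Sigma$ is compact, Theorem \ref{th:limit} gives a future inextendible causal curve from $\Sigma$ all of whose initial segments are maximizers. By Corollary \ref{cor:max} it is a timelike geodesic normal to $\Sigma$. It is future $\kappa$-incomplete by Proposition \ref{prop:focus} with $K=0$.

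Suppose now that the $\tilde g$-lengths are bounded. We derive a contradiction. The set $C$ is then compact, and $d_\Sigma$ is finite and continuous on it. By Lemma \ref{lem:CZ} and connectedness,
\begin{equation}\label{eq:cross}
 \text{every causal curve from $\Sigma$ to a point of $Z$ meets $C\cap Z$.}
\end{equation}
Points in the chronological future of a maximum point of $d_\Sigma|_C$ are not in $C$, so they lie in $Z$. Thus the compact set $C\cap Z$ is nonempty. Let $y$ minimize $d_\Sigma$ on it. Since $y\notin\Sigma$, the maximizer to $y$ is timelike, and $y$ lies in the open set $I^+(\Sigma)$. A point $y'$ slightly before $y$ on its past inextendible curve therefore lies in $I^+(\Sigma)\cap Z$. By \eqref{eq:cross}, some $y''\in C\cap Z$ causally precedes $y'$.

Follow a maximizer from $\Sigma$ to $y''$, and continue through $y'$ to $y$. As $d_\Sigma(y'')\ge d_\Sigma(y)$, the result is a maximizer with a nonconstant final segment of length zero. This contradicts Corollary \ref{cor:max}.
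\end{proof}

\subsection{The Penrose singularity theorem}

\begin{proof}[Proof of Theorem \ref{th:P}]
A compact set is covered by finitely many sets $I^+(x)$, and by finitely many sets $I^-(y)$. So the causal curves from $S$ to a given compact set lie in finitely many causal diamonds. By global hyperbolicity and Theorem \ref{th:limit}, their $\tilde g$-lengths are bounded. It follows that $J^+(S)$ is closed, and so is $E^+=J^+(S)\setminus I^+(S)$.

We claim that $E^+$ is not compact. Let $\Sigma$ be the noncompact Cauchy hypersurface, and let $\pi_\Sigma:M\to\Sigma$ be the projection along the flow of $X$. It is continuous, because the sets $I^\pm(\Sigma)$ in \eqref{eq:Cauchy} are open. Let $U$ be the union of the flow lines that meet $J^+(S)$. These are exactly the flow lines that meet $I^+(S)$, so $U$ is open. By the previous paragraph, each of them has a first point in $J^+(S)$, and that point lies in $E^+$. Hence $U=\pi_\Sigma^{-1}(\pi_\Sigma(E^+))$. If $E^+$ were compact, then $U$ would also be closed, so $U=M$ and $\Sigma=\pi_\Sigma(E^+)$ would be compact. This proves the claim.

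Choose points of $E^+$ that leave every compact set, and causal curves from $S$ to them. These curves lie in $E^+$. By Theorem \ref{th:limit}, there is a future inextendible causal curve in $E^+$ starting on $S$. Its initial segments are maximizers of length zero, so by Corollary \ref{cor:max} it is a null geodesic normal to $S$. It is future $\kappa$-incomplete by Proposition \ref{prop:focus}.
\end{proof}

\begin{Remark}[Past versions]
As in \cite{EMOO}, the past versions of the three theorems follow by applying them to $v\mapsto L(-v)$.
\end{Remark}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}
\bibitem{AJ} Aazami, A. B. and Javaloyes, M. A. Penrose's singularity theorem in a Finsler spacetime. \emph{Classical Quantum Gravity} 33 (2016), 025003.
\bibitem{BGG} Burgos, S., Garc\'ia-Heveling, L. and Graf, M. On the affine parametrization of null geodesics in low regularity. arXiv:2608.24609 (2026).
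\bibitem{CGHKS} Calisti, M., Graf, M., Hafemann, E., Kunzinger, M. and Steinbauer, R. Hawking's singularity theorem for Lipschitz Lorentzian metrics. arXiv:2501.18450 (2025).
\bibitem{CG} Chru\'sciel, P. T. and Grant, J. D. E. On Lorentzian causality with continuous metrics. \emph{Classical Quantum Gravity} 29 (2012), 145001.
\bibitem{EMOO} Er\"os, D., Minguzzi, E., Ohanyan, A. and Ohta, S. The Hawking and Penrose singularity theorems for low regularity Finsler spacetimes. arXiv:2610.11911 (2026).
\bibitem{FK} Fewster, C. J. and Kontou, E.-A. A new derivation of singularity theorems with weakened energy hypotheses. \emph{Classical Quantum Gravity} 37 (2020), 065010.
\bibitem{Graf} Graf, M. Singularity theorems for $C^1$-Lorentzian metrics. \emph{Comm. Math. Phys.} 378 (2020), 1417--1450.
\bibitem{GL} Graf, M. and Ling, E. Maximizers in Lipschitz spacetimes are either timelike or null. \emph{Classical Quantum Gravity} 35 (2018), 087001.
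\bibitem{Haw} Hawking, S. W. The occurrence of singularities in cosmology. III. Causality and singularities. \emph{Proc. Roy. Soc. London Ser. A} 300 (1967), 187--201.
\bibitem{HE} Hawking, S. W. and Ellis, G. F. R. \emph{The Large Scale Structure of Space-Time}. Cambridge University Press, 1973.
\bibitem{KRSV} Kunzinger, M., Reintjes, M., Steinbauer, R. and Vega-Gonz\'alez, I. The Hawking singularity theorem for H\"older continuous metrics with $L^p$-bounded curvature. arXiv:2604.27023 (2026).
\bibitem{KSSV} Kunzinger, M., Steinbauer, R., Stojkovi\'c, M. and Vickers, J. A. Hawking's singularity theorem for $C^{1,1}$-metrics. \emph{Classical Quantum Gravity} 32 (2015), 075012.
\bibitem{KSV} Kunzinger, M., Steinbauer, R. and Vickers, J. A. The Penrose singularity theorem in regularity $C^{1,1}$. \emph{Classical Quantum Gravity} 32 (2015), 155010.
\bibitem{LLS} Lange, C., Lytchak, A. and S\"amann, C. Lorentz meets Lipschitz. \emph{Adv. Theor. Math. Phys.} 25 (2021), 2141--2170.
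\bibitem{LMO} Lu, Y., Minguzzi, E. and Ohta, S. Geometry of weighted Lorentz--Finsler manifolds I: singularity theorems. \emph{J. Lond. Math. Soc.} 104 (2021), 362--393.
\bibitem{MinLight} Minguzzi, E. Light cones in Finsler spacetime. \emph{Comm. Math. Phys.} 334 (2015), 1529--1551.
\bibitem{MinRay} Minguzzi, E. Raychaudhuri equation and singularity theorems in Finsler spacetimes. \emph{Classical Quantum Gravity} 32 (2015), 185008.
\bibitem{MinCone} Minguzzi, E. Causality theory for closed cone structures with applications. \emph{Rev. Math. Phys.} 31 (2019), 1930001.
\bibitem{MS} Minguzzi, E. and Suhr, S. Some regularity results for Lorentz--Finsler spaces. \emph{Ann. Global Anal. Geom.} 56 (2019), 597--611.
\bibitem{ON} O'Neill, B. \emph{Semi-Riemannian Geometry}. Academic Press, 1983.
\bibitem{Pen} Penrose, R. Gravitational collapse and space-time singularities. \emph{Phys. Rev. Lett.} 14 (1965), 57--59.
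\bibitem{SS} Schinnerl, B. and Steinbauer, R. A note on the Gannon--Lee theorem. \emph{Lett. Math. Phys.} 111 (2021), 142.
\bibitem{WW} Wang, C. and Wang, Z. Distributional scalar curvature and small ball volumes. arXiv:2611.39757 (2026).
\end{thebibliography}

\end{document}
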